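\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\disc}{disc}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\oz}{\mathbin{\text{\textcircled{z}}}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A linear-time approximation scheme for average distance in typical regular graphs}
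\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the average distance among any $n$ vertices of a typical regular graph of constant degree can be estimated deterministically, within a factor of $1+\e$, from $n/\e^{O(1)}$ distance queries. The queries are computed in linear time from $n$ and $\e$ alone. With a linear number of queries, only a constant factor approximation was known, by a theorem of Eskenazis, Mendel and Naor. Our proof is combinatorial, which answers a question of theirs. It combines an iterated zigzag product of incidence graphs with a mixing lemma for the shortest-path metric on small subsets of a random regular graph. The result extends to all powers and all metric transforms of the distance.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic task in Indyk's study~\cite{Ind} of sublinear algorithms for metric spaces is to estimate the average distance\footnote{We write $[n]=\{1,\ldots,n\}$. The notation $a\lesssim b$ means that $a\le Cb$ for a universal constant $C$, and in $a\lesssim_p b$ the constant may depend on $p$. Running times are measured on a word RAM.}
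\begin{equation}\label{eq:avg}
\frac1{n^2}\sum_{(i,j)\in[n]^2}d_\MM(x_i,x_j)
\end{equation}
of points $x_1,\ldots,x_n$ in a metric space $(\MM,d_\MM)$ while inspecting few of the summands. Every point has to be looked at, so the goal is $O(n)$ queries. A randomized algorithm achieves this in every metric space: averaging over $O(n/\e^2)$ random pairs gives a $(1+\e)$-approximation with constant probability~\cite{Ind,BGS}. We are concerned with deterministic algorithms, and ours will be of the following especially simple kind, introduced by Barhum, Goldreich and Shraibman~\cite{BGS}.

\begin{definition}
A list $(a_1,b_1),\ldots,(a_m,b_m)\in[n]^2$ is an \emph{$\alpha$-universal approximator} for a family of metric spaces if there is $\sigma>0$ such that, for every $\MM$ in the family and all $x_1,\ldots,x_n\in\MM$, the quantity $\sigma\sum_{\ell=1}^m d_\MM(x_{a_\ell},x_{b_\ell})$ lies between~\eqref{eq:avg} and $\alpha$ times~\eqref{eq:avg}. Repeated pairs and diagonal pairs are allowed; they cost no additional query.
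\end{definition}

For Hilbert space, expander graphs give $(1+\e)$-universal approximators of size $O(n/\e^2)$~\cite{BGS}. For general metric spaces, Eskenazis, Mendel and Naor~\cite[Theorem~1.3]{EMN} proved that no deterministic algorithm attains a constant factor with $O(n)$ queries, and they observed that this remains so for the shortest-path metrics $d_\G$ of $3$-regular graphs $\G$. Their main positive result is that the obstruction disappears for \emph{most} regular graphs. The version for squared distances is due to Mendel and Naor~\cite{MN15}.

\begin{theorem}[{\cite[Theorem~1.6]{EMN}}]\label{thm:EMN}
A deterministic algorithm computes from $n$, in $O(n)$ time, a list of $O(n)$ pairs with the following property. For every $d\ge3$, with probability tending to $1$ as $N\to\infty$, a uniformly random $d$-regular graph on $N$ vertices is such that for every $n$ the list is an $O(1)$-universal approximator for it.
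\end{theorem}

Independently, Altschuler, Dodos, Tikhomirov and Tyros~\cite{ADTT} obtained $O(1)$-universal approximators of linear size for random regular graphs by a randomized construction. (The long-range expansion property that they use has since been verified for Ramanujan graphs~\cite{Alt}.) The arguments of~\cite{MN15,EMN,ADTT} all pass through bi-Lipschitz embeddings, into $L_1$ or into $\mathrm{CAT}(0)$ spaces, and lose the distortion of those embeddings in the approximation factor. Our main result removes the constant factor altogether.

\begin{theorem}\label{thm:main}
There are a universal constant $C$ and a deterministic algorithm that, given $n\in\N$ and $\e\in(0,1)$, outputs in $O(m)$ time a list of $m\lesssim n/\e^{C}$ pairs $(a_1,b_1),\ldots,(a_m,b_m)\in[n]^2$ with the following property. Fix $\e$ and $d\ge3$, and let $\G$ be a uniformly random $d$-regular graph on $N$ vertices.\footnote{Here $dN$ is even. The graph may be uniform among labeled graphs or among isomorphism classes; see Section~\ref{sec:random}.} With probability tending to $1$ as $N\to\infty$, for every $n\in\N$ and all $x_1,\ldots,x_n\in V_\G$,
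\[
\frac{1-\e}{n^2}\sum_{(i,j)\in[n]^2}d_\G(x_i,x_j)\le\frac1m\sum_{\ell=1}^m d_\G(x_{a_\ell},x_{b_\ell})\le\frac{1+\e}{n^2}\sum_{(i,j)\in[n]^2}d_\G(x_i,x_j).
\]
\end{theorem}

The algorithm knows neither $N$ nor $d$, the points need not be distinct, and $n$ may be much smaller or much larger than $N$. Taking $\e=1/2$ recovers Theorem~\ref{thm:EMN}. The proof of that theorem in~\cite{EMN} relies on Alexandrov geometry and nonlinear martingales, and~\cite[Question~1.9]{EMN} asks for a combinatorial one. The proof below is such a proof.

We use randomness only through the following property of $\G$.

\begin{definition}\label{def:thin}
Fix $\beta\in(0,1/2]$. A connected graph $\G$ with $N$ vertices and diameter $D\ge2$ is \emph{$\beta$-thin} if every subgraph $\Gamma$ of $\G$ with at most $N^{\beta/50}D$ edges satisfies
\begin{equation}\label{eq:thin}
|E_\Gamma|-|V_\Gamma|\le\frac{1+\beta}{D}\,|E_\Gamma|.
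\end{equation}
\end{definition}

Conditions of this type appear in~\cite{ALN,MN15} with a larger constant in place of $1+\beta$. For our purposes it is essential that this constant be close to $1$.

\begin{proposition}\label{prop:random}
For fixed $d\ge3$ and $\beta\in(0,1/2]$, a uniformly random $d$-regular graph on $N$ vertices is $\beta$-thin with probability tending to $1$ as $N\to\infty$.
\end{proposition}

Recall that a \emph{metric transform} is a concave nondecreasing function $\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$. Theorem~\ref{thm:main} follows from Proposition~\ref{prop:random} and the next theorem, applied with $p=1$, $\varphi(t)=t$, and $\beta$ a small constant multiple of $\e$.

\begin{theorem}\label{thm:thin}
Fix $p\in[1,\infty)$ and put $c=1/(160p)$. There is a deterministic algorithm that, given $n\in\N$ and $\beta\in(0,1/2]$, outputs in $O(m)$ time a list of $m\lesssim n\beta^{-1-6/c}$ pairs $(a_\ell,b_\ell)\in[n]^2$ with the following property. If $\G$ is a $\beta$-thin graph on $N$ vertices and $N^\beta\ge\beta^{-800/c}$, then for every metric transform $\varphi$ and all $x_1,\ldots,x_n\in V_\G$,
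\begin{equation}\label{eq:goal}
\bigg|\frac1m\sum_{\ell=1}^m\varphi\big(d_\G(x_{a_\ell},x_{b_\ell})\big)^p-\frac1{n^2}\sum_{(i,j)\in[n]^2}\varphi\big(d_\G(x_i,x_j)\big)^p\bigg|\lesssim_p\frac\beta{n^2}\sum_{(i,j)\in[n]^2}\varphi\big(d_\G(x_i,x_j)\big)^p.
\end{equation}
\end{theorem}

In particular, every fixed positive power of the distance can be approximated within a factor of $1+\e$, including the squared distances of~\cite{MN15}.

\begin{remark}
The dependence on $\e$ cannot be better than polynomial: a $(1+\e)$-universal approximator needs $\Omega(\min\{n^2,n/\e^2\})$ pairs already for a two-point space (Section~\ref{sec:lower}). Our proof gives $C=961$ in Theorem~\ref{thm:main}. We have not tried to optimize this exponent, and we do not know its true value.
\end{remark}

\begin{question}
Does Theorem~\ref{thm:main} hold with $C=2$?
\end{question}

\section{High-level approach and proof of Theorem~\ref{thm:thin}}

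All the query graphs below are regular bipartite multigraphs with sides of equal size. If $A$ is such a graph, with sides $U$ and $V$, then $(u,v)\sim A$ means that $u\in U$ and $v\in V$ are the ends of a uniformly random edge.

\begin{definition}
Fix a metric space $(X,\rho)$ and $p\ge1$. The \emph{discrepancy} $\disc(A)$ is the least $\eta\ge0$ such that for all $f:U\to X$, $g:V\to X$ and $o\in X$,
\[
\Big|\E_{(u,v)\sim A}\,\rho\big(f(u),g(v)\big)^p-\E_{(u,v)\in U\times V}\,\rho\big(f(u),g(v)\big)^p\Big|\le\eta\Big(\E_{u\in U}\,\rho\big(f(u),o\big)^p+\E_{v\in V}\,\rho\big(g(v),o\big)^p\Big).
\]
\end{definition}

For a prime power $q$, let $I_q$ be the point--line incidence graph over $\F_q$. Both of its sides are $\F_q^2$, and $(s,t)$ is adjacent to $(s',t')$ if $t'=t+ss'$. Our first ingredient bounds the discrepancy of an explicit graph of constant degree in terms of the discrepancies of the graphs $I_q$.

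\begin{proposition}\label{prop:zigzag}
Let $q_0\ge2$ and $\nu\ge q_0^6$ be powers of $2$, and put $q_j=q_0^{2^j}$. One can construct deterministically, in $O(\nu q_0^6)$ time, a $q_0^6$-regular bipartite multigraph $A$ with $\nu$ vertices on each side such that for every metric space and every $p\ge1$,
\begin{equation}\label{eq:series}
\disc(A)\le18\sum_{j=0}^\infty\ \min_{0\le i\le j}\,2^{j-i}\disc(I_{q_i}).
\end{equation}
\end{proposition}

The second ingredient says that $I_q$ has small discrepancy with respect to a thin graph, both when $q$ is a small power of $N$ or less and when $q$ is a large power of $N$ or more.

\begin{proposition}\label{prop:mixing}
Let $\G$ be a $\beta$-thin graph with $N$ vertices and diameter $D$, and let $0<\tau\le\frac{1-\beta}{1+\beta}D$. Fix $p\ge1$ and $c=1/(160p)$. With respect to the metric $\rho=\min\{d_\G,\tau\}$:
\begin{enumerate}
\item[(a)] if $\beta^{-20}\le q\le N^{\beta/200}$, then $\disc(I_q)\lesssim_p q^{-c}$;
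\item[(b)] if $q\ge N^{4p+2}$, then $\disc(I_q)\le q^{-1/4}$.
\end{enumerate}
\end{proposition}

The minimum in~\eqref{eq:series} lets us bridge the gap between these two ranges by passing to a subfield. This choice is made only in the analysis, which is why the algorithm does not need to know $N$.

The zigzag product is due to Reingold, Vadhan and Wigderson~\cite{RVW}, and its use for metric spaces to Mendel and Naor~\cite{MN14,MN15}. In those works each product worsens the expansion by a fixed amount, which is then repaired by a powering step; in~\cite{MN15,EMN} the repair is what requires nonpositive curvature. Our iteration has no powering step. Instead the losses are additive and summable. Telescoping through incidence graphs of growing size is an idea from Lafforgue's work on strong property~(T)~\cite{Laf}. In Proposition~\ref{prop:mixing}, the use of random spanning subgraphs follows~\cite{ALN,MN15}, the closure operation is of the kind used by Shelah and Spencer~\cite{SS} and Hrushovski~\cite{Hru}, and the resulting formula for distances resembles the landmark estimates of Thorup and Zwick~\cite{TZ}.

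\begin{proof}[Proof of Theorem~\ref{thm:thin} assuming Propositions~\ref{prop:zigzag} and~\ref{prop:mixing}]
Let $q_0$ be the least power of $2$ with $q_0\ge\beta^{-1/c}$. If $n<q_0^6$, the algorithm outputs all $n^2$ pairs. Otherwise let $\nu$ be the least power of $2$ with $\nu\ge n/\beta$, and construct the graph $A$ of Proposition~\ref{prop:zigzag}, identifying both of its sides with $[\nu]$. Let $\pi:[\nu]\to[n]$ be reduction modulo $n$. The algorithm outputs $(\pi(u),\pi(v))$ for each edge $(u,v)$ of $A$. Thus $m=\nu q_0^6\lesssim n\beta^{-1-6/c}$.

We first reduce~\eqref{eq:goal} to truncated metrics. On $(0,\infty)$ the function $\varphi$ is an infimum of functions $a+bt$ with $a,b\ge0$, and $(a+bt^{1/p})^p$ is concave in $t$. Hence $\varphi(t^{1/p})^p$ is concave, nondecreasing and vanishes at $0$. Interpolating it linearly between the points $0,1^p,\ldots,D^p$ gives $\alpha_1,\ldots,\alpha_D\ge0$ such that
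\[
\forall\,t\in\{0,\ldots,D\},\qquad\varphi(t)^p=\sum_{k=1}^D\alpha_k\min\{t,k\}^p.
\]
Truncating $\min\{d_\G,k\}$ further at $\frac{1-\beta}{1+\beta}D$ changes its $p$th power by a factor of $1+O_p(\beta)$. It therefore suffices to prove~\eqref{eq:goal} with $\varphi\circ d_\G$ replaced by a metric $\rho$ as in Proposition~\ref{prop:mixing}.

We claim that $\disc(A)\lesssim_p\beta$ with respect to $\rho$. Note that $\beta^{-20}\le q_0\le\beta^{-2/c}\le N^{\beta/400}$. Let $i$ be the largest index with $q_i\le N^{\beta/200}$. Since $q_{i+1}=q_i^2$, we have $q_i>N^{\beta/400}\ge\beta^{-2/c}$. If $j\le i$ or $q_j\ge N^{4p+2}$, then by Proposition~\ref{prop:mixing} the $j$th term of~\eqref{eq:series} is at most
\[
\disc(I_{q_j})\lesssim_p q_j^{-c}\le\beta^{2^j}.
\]
These terms sum to $O_p(\beta)$. For every other $j$ we have $j>i$ and
\[
2^{j-i}=\frac{\log q_j}{\log q_i}\le\frac{400(4p+2)}\beta.
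\]
The sum of $2^{j-i}$ over these $j$ is thus $O_p(1/\beta)$, while $\disc(I_{q_i})\lesssim_p q_i^{-c}\le\beta^2$. This proves the claim.

Define $f(u)=x_{\pi(u)}$ and $S=\E_{(u,v)\in[\nu]^2}\,\rho(f(u),f(v))^p$. By averaging, some $o$ in the image of $f$ satisfies $\E_u\,\rho(f(u),o)^p\le S$. Taking $g=f$ in the definition of discrepancy gives
\[
\bigg|\frac1m\sum_{\ell=1}^m\rho(x_{a_\ell},x_{b_\ell})^p-S\bigg|\le2\disc(A)\,S\lesssim_p\beta S.
\]
Every fiber of $\pi$ has size between $(1-\beta)\nu/n$ and $(1+\beta)\nu/n$. So $S$ lies between $(1-\beta)^2$ and $(1+\beta)^2$ times $n^{-2}\sum_{i,j}\rho(x_i,x_j)^p$, and~\eqref{eq:goal} follows.
\end{proof}

\section{Zigzag expanders}

In this section we prove Proposition~\ref{prop:zigzag}. The metric space $(X,\rho)$ and the exponent $p$ are arbitrary.

\subsection{The zigzag product}
Let $A$ be $\Delta$-regular with sides $U,V$, and let $H$ be $k$-regular with both sides equal to $[\Delta]$. Number the edges at each vertex of $A$. An edge $e$ then has a left label $(u(e),i(e))\in U\times[\Delta]$ and a right label $(v(e),j(e))\in V\times[\Delta]$, and either label determines $e$. The graph $A\oz H$ has sides $U\times[\Delta]$ and $V\times[\Delta]$. For every edge $e$ of $A$, every edge $(a,i(e))$ of $H$ and every edge $(j(e),b)$ of $H$, it has an edge from $(u(e),a)$ to $(v(e),b)$. It is $k^2$-regular.

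\begin{lemma}\label{lem:zigzag}
$\disc(A\oz H)\le\disc(A)+2\disc(H)$.
\end{lemma}

\begin{proof}
Fix $f:U\times[\Delta]\to X$, $g:V\times[\Delta]\to X$ and $o\in X$, and let $S=\E\rho(f,o)^p+\E\rho(g,o)^p$. Let $e$ be a random edge of $A$, and write $u,i,v,j$ for $u(e),i(e),v(e),j(e)$. Let $a$ be the left end of a random edge of $H$ at the right vertex $i$. Independently of these, choose for each left vertex $h$ of $H$ the right end $\omega(h)$ of a random edge at $h$, and put $b=\omega(j)$. Then $((u,a),(v,b))\sim A\oz H$. Let $a',b'\in[\Delta]$ be uniform and independent of everything else. Define
\[
T_1=\E\rho\big(f(u,a),g(v,b)\big)^p,\qquad T_2=\E\rho\big(f(u,a'),g(v,b)\big)^p,\qquad T_3=\E\rho\big(f(u,a'),g(v,b')\big)^p,
\]
and let $T_4$ be the average of $\rho(f(\cdot),g(\cdot))^p$ over all pairs of arguments. In each of these expectations, the argument of $f$ and the argument of $g$ are uniformly distributed.

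Condition on $u$ and $\omega$. Then $g(v,b)$ is a function of $i$, the pair $(a,i)$ is a random edge of $H$, and $(a',i)$ is a uniformly random pair. Applying the definition of $\disc(H)$ and averaging gives $|T_1-T_2|\le\disc(H)S$. Next condition on $v$ and $a'$. Then $f(u,a')$ is a function of $j$, the pair $(j,b)$ is a random edge of $H$, and $(j,b')$ is a uniformly random pair. So $|T_2-T_3|\le\disc(H)S$. Finally, conditioning on $a'$ and $b'$ gives $|T_3-T_4|\le\disc(A)S$.
\end{proof}

\subsection{Base graphs}
Let $\F$ be a finite field of characteristic $2$. For $a,x\in\F^3$, let $a\otimes x\in\F^{3\times3}$ be the matrix $(a_ix_l)_{i,l}$. Given an additive subgroup $Z$ of $\F^{3\times3}$, let $H(\F,Z)$ be the graph both of whose sides are $\F^3\times(\F^{3\times3}/Z)$, with $(a,b)$ adjacent to $(x,y)$ if $y=b+a\otimes x$ modulo $Z$. It is $|\F|^3$-regular. As $Z$ varies, the size of a side ranges over all powers of $2$ from $|\F|^3$ to $|\F|^{12}$.

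\begin{lemma}\label{lem:base}
If $\K$ is a subfield of $\F$, then $\disc(H(\F,Z))\le9\,[\F:\K]\,\disc(I_{|\K|})$.
\end{lemma}

\begin{proof}
The quotient map sends a random edge of $H(\F,0)$ to a random edge of $H(\F,Z)$, and a random vertex to a random vertex. We may therefore assume that $Z=0$.

Put $k=9[\F:\K]$. The space $\F^{3\times3}$ has a basis $w_1,\ldots,w_k$ over $\K$ each of whose elements has the form $\alpha\,e_i\otimes e_l$, where $\alpha\in\F$ and $e_1,e_2,e_3$ is the standard basis of $\F^3$. Let $Z_h$ be the $\K$-span of $w_1,\ldots,w_h$. Let $P_h$ be the law of
\[
\big((a,b),(x,\,b+a\otimes x+z)\big),
\]
where $a,x\in\F^3$, $b\in\F^{3\times3}$ and $z\in Z_h$ are independent and uniform. Every $P_h$ has uniform marginals, $P_0$ is the law of a random edge, and $P_k$ is the product law. So it suffices to show, for all $f,g,o$, that the expectations of $\rho(f,g)^p$ under $P_{h-1}$ and $P_h$ differ by at most $\disc(I_{|\K|})\,(\E\rho(f,o)^p+\E\rho(g,o)^p)$.

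Write $w=w_h=\alpha\,e_i\otimes e_l$. Choose $a_0,x_0\in\F^3$, $b_0\in\F^{3\times3}$ and $z\in Z_{h-1}$ independently and uniformly. To $(s,t)\in\K^2$ and $(s',t')\in\K^2$ associate, respectively, the vertices
\begin{align*}
(a,b)&=\big(a_0+s\alpha e_i,\ \ b_0-s\alpha\,e_i\otimes x_0+tw\big),\\
(x,y)&=\big(x_0+s'e_l,\ \ b_0+a_0\otimes x_0+s'a_0\otimes e_l+z+t'w\big).
\end{align*}
Expanding $a\otimes x$ shows that
\[
y-b-a\otimes x=z+(t'-t-ss')w.
\]
For fixed $s,t,s',t'$ the triple $(a,b,x)$ is uniform and independent of $z$. Consequently $((a,b),(x,y))$ has law $P_{h-1}$ if $((s,t),(s',t'))\sim I_{|\K|}$, and it has law $P_h$ if $(s,t)$ and $(s',t')$ are independent and uniform. Once $a_0,b_0,x_0,z$ are fixed, $f(a,b)$ depends only on $(s,t)$ and $g(x,y)$ depends only on $(s',t')$. Apply the definition of $\disc(I_{|\K|})$ to these two functions and average over $a_0,b_0,x_0,z$.
\end{proof}

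\subsection{The iteration}

\begin{proof}[Proof of Proposition~\ref{prop:zigzag}]
Put $\Delta_j=q_j^6$, so that $\Delta_{j+1}=\Delta_j^2$. The graph $H_j=H(\F_{q_j},0)$ has degree $q_j^3$ and $q_j^{12}=\Delta_{j+1}$ vertices on each side. Given $J\ge0$ and a subgroup $Z$, define
\[
A_J\eqdef H(\F_{q_{J+1}},Z)\qquad\text{and}\qquad A_j\eqdef A_{j+1}\oz H_j\quad\text{for }j=J-1,\ldots,0.
\]
The degree of $A_J$ is $q_{J+1}^3=\Delta_J$. By downward induction, $A_j$ is well defined and has degree $\Delta_j$.

The size of a side of $A_J$ can be any power of $2$ in $[\Delta_J,\Delta_J^4]$. Writing $\Pi_J=\Delta_1\cdots\Delta_J$, with $\Pi_0=1$, the size of a side of $A_0$ can thus be any power of $2$ in $[\Pi_J\Delta_J,\Pi_J\Delta_J^4]$. These intervals cover $[\Delta_0,\infty)$, because $\Pi_{J+1}\Delta_{J+1}=\Pi_J\Delta_J^4$. Choose $J$ and $Z$ so that the size is $\nu$, and let $A=A_0$. By Lemma~\ref{lem:zigzag},
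\[
\disc(A)\le\disc(A_J)+2\sum_{j=0}^{J-1}\disc(H_j).
\]
For $i\le j$ the field $\F_{q_j}$ is an extension of $\F_{q_i}$ of degree $2^{j-i}$, so Lemma~\ref{lem:base} gives~\eqref{eq:series}.

It remains to bound the running time. The largest field used has size $q_{J+1}\le\nu^{1/3}$. Irreducible polynomials and multiplication tables for all the fields can therefore be found by brute force in $O(\nu)$ time. Take $Z$ to be spanned by some of the binary coordinates. Then each edge of $A_J$ or $H_j$ is computed in $O(1)$ time. The graph $H_j$ has fewer edges than $A_j$, so $A_j$ is computed from $A_{j+1}$ in time proportional to its number of edges. These numbers decrease geometrically with $j$, starting from $\nu\Delta_0$.
\end{proof}

\section{A mixing lemma for thin graphs}

In this section we prove Proposition~\ref{prop:mixing}. Given $f,g:\F_q^2\to V_\G$, write $x=f(u)$ and $y=g(v)$. We use $\E_1,\Pr_1$ when $(u,v)\sim I_q$, and $\E_0,\Pr_0$ when $u$ and $v$ are independent and uniform. The law of $x$ is the same in both cases, and so is the law of $y$.

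The only property of $I_q$ that we need is the classical estimate
\begin{equation}\label{eq:EML}
\forall\,\phi,\psi:V_\G\to\R,\qquad\big|\E_1[\phi(x)\psi(y)]-\E_0[\phi(x)\psi(y)]\big|\le\frac1{\sqrt q}\sqrt{\E[\phi(x)^2]\,\E[\psi(y)^2]}.
\end{equation}
To see it, note that distinct vertices $(s,t)$ and $(\tilde s,\tilde t)$ on the left side have one common neighbor if $s\ne\tilde s$ and none otherwise. So if $M$ is $1/q$ times the biadjacency matrix, then $MM^{\mathsf T}=q^{-1}\mathrm{Id}+q^{-2}(\mathbf J-\mathbf B)$, where $\mathbf J$ is the all-ones matrix and $\mathbf B$ is block diagonal with all-ones blocks. On vectors of mean zero this quadratic form is at most $q^{-1}\mathrm{Id}$, which gives~\eqref{eq:EML}.

\subsection{Additive error}
Throughout this subsection we assume that $\beta^{-20}\le q\le N^{\beta/200}$ and $0<R\le\frac{1-\beta}{1+\beta}D$. We write
\[
\delta\eqdef q^{-1/20}\le\beta,\qquad\kappa\eqdef\frac{1+\beta}D,\qquad\rho_R\eqdef\min\{d_\G,R\}.
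\]
Then $q^{-1/2}=\delta^{10}$, $\kappa<1$ and
\begin{equation}\label{eq:kappaR}
\kappa R\le1-\delta.
\end{equation}
Since $q^4R\le N^{\beta/50}D$, thinness implies that every subgraph $\Gamma$ of $\G$ with at most $q^4R$ edges satisfies
\begin{equation}\label{eq:chi}
\chi(\Gamma)\eqdef|V_\Gamma|-(1-\kappa)|E_\Gamma|\ge0.
\end{equation}

\begin{lemma}\label{lem:additive}
For all $f,g:\F_q^2\to V_\G$ we have $\big|\E_1\rho_R(x,y)^p-\E_0\rho_R(x,y)^p\big|\lesssim_p\delta R^p$.
\end{lemma}

We will show that a few vertices meet most of the relevant geodesics, and deduce that $\rho_R$ is approximately constant on each of $\delta^{-O(1)}$ product sets. Fix a geodesic $\gamma_{xy}$ for each pair of vertices with $d_\G(x,y)\le R$.

\begin{lemma}\label{lem:hitting}
There is a nonempty $Z\subseteq V_\G$ with $|Z|\le9\delta^{-5}$ such that for $i\in\{0,1\}$,
\[
{\Pr}_i\big[d_\G(x,y)\le R\text{ and }\gamma_{xy}\cap Z=\varnothing\big]\le6\delta.
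\]
\end{lemma}

\begin{proof}
Let $W$ be the union of those geodesics $\gamma_{xy}$ for which $x$ is in the image of $f$ and $y$ is in the image of $g$. It has at most $q^4R$ edges. By~\eqref{eq:chi}, any $k$ edges of $W$ span at least $(1-\kappa)k$ vertices. By the max-flow min-cut theorem, the bipartite incidence graph between $E_W$ and $V_W$ therefore has a fractional matching that gives weight $1-\kappa$ to every element of $E_W$. A fractional matching in a bipartite graph is a convex combination of matchings. Sample one of them, and let $F$ be the spanning subgraph of $W$ formed by the matched edges. Each edge of $W$ is absent from $F$ with probability $\kappa$. Each component of $F$ has no more edges than vertices, and hence at most one cycle.

Define a measure by $\mu(S)=\Pr[x\in S]+\Pr[y\in S]$; its total mass is $2$. For every outcome $F$ there is a set $Z_F$ of at most $4\delta^{-3}$ vertices such that all components of $F-Z_F$ have mass at most $\delta^3$. Indeed, at most $2\delta^{-3}$ components of $F$ have mass greater than $\delta^3$. Delete a vertex from the cycle of each of them that has one. Then, as long as some tree has mass greater than $\delta^3$, root it and delete a lowest vertex whose subtree has mass greater than $\delta^3$. Each such deletion splits that subtree into pieces of mass at most $\delta^3$, so it happens at most $2\delta^{-3}$ times. Applying~\eqref{eq:EML} to the indicator of each component $S$ of $F-Z_F$, and then Cauchy--Schwarz, we get
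\begin{align}
{\Pr}_i\big[x,y\text{ lie in the same component of }F-Z_F\big]&\le\sum_S\Big(\Pr[x\in S]\Pr[y\in S]+\delta^{10}\sqrt{\Pr[x\in S]\Pr[y\in S]}\Big)\notag\\
&\le\delta^3+\delta^{10}\le2\delta^3.\label{eq:light}
\end{align}

Take $t=\lceil\delta^{-2}\rceil\le2\delta^{-2}$ independent copies $F_1,\ldots,F_t$ of $F$. By~\eqref{eq:kappaR}, a given geodesic $\gamma_{xy}$ of $W$ is contained in none of them with probability at most $(\kappa R)^t\le\exp(-1/\delta)\le\delta$. We may therefore fix $F_1,\ldots,F_t$ so that
\[
\sum_{i=0}^1{\Pr}_i\big[d_\G(x,y)\le R\text{ and no }F_h\text{ contains }\gamma_{xy}\big]\le2\delta.
\]
Let $Z$ consist of $Z_{F_1}\cup\ldots\cup Z_{F_t}$ and one arbitrary vertex. If $\gamma_{xy}\subseteq F_h$ and $\gamma_{xy}$ avoids $Z$, then $x$ and $y$ lie in the same component of $F_h-Z_{F_h}$. By~\eqref{eq:light}, the probability in the lemma is at most $2\delta+2t\delta^3\le6\delta$.
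\end{proof}

\begin{lemma}\label{lem:landmarks}
Let $Z\subseteq V_\G$ be nonempty with $|Z|\le9\delta^{-5}$. There are $Y\subseteq V_\G$ with $|Y|\le27\delta^{-7}$ and a map $w:V_\G\to Y$ such that, whenever a geodesic of length at most $R$ from $x$ to $y$ meets $Z$,
\[
\min_{z\in\{w(x),w(y)\}}\big(d_\G(x,z)+d_\G(z,y)\big)\le d_\G(x,y)+2\delta R.
\]
\end{lemma}

\begin{proof}
An \emph{ear} of a subgraph $T$ is a path in $\G$ of length between $2$ and $R$ whose ends are distinct vertices of $T$ and whose other vertices are not in $T$. Start with the edgeless graph $T$ on $Z$, and add ears to $T$ one at a time for as long as possible. An ear of length $\ell$ adds $\ell-1$ vertices and $\ell$ edges, so by~\eqref{eq:kappaR} it changes $\chi(T)$ by $\kappa\ell-1\le-\delta$. After $\lfloor|Z|/\delta\rfloor+1$ steps we would have $\chi(T)<0$, although $T$ would have at most $10\delta^{-6}R\le q^4R$ edges. This contradicts~\eqref{eq:chi}. Hence the process stops after at most $|Z|/\delta$ steps, with a graph $T$ that has no ear.

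For each vertex $y$ fix a nearest vertex $y^*$ of $T$. Let $\gamma$ be a geodesic of length at most $R$ from $x$ to $y$ that meets $T$. We claim that $\gamma$ contains $x^*$ or $y^*$. One of the ends of $\gamma$, say $y$, is within distance $R/2$ of a vertex of $\gamma\cap T$. Let $z$ be the first vertex of $T$ on $\gamma$, starting from $y$, so that $d_\G(y,y^*)\le d_\G(y,z)\le R/2$. If $y\in T$, then $z=y=y^*$. Otherwise, walk from $z$ to $y$ along $\gamma$ and then to $y^*$ along a geodesic. This walk has length at most $R$, it meets $T$ only at its ends, and each of its edges has an end outside $T$. If $z\ne y^*$ it would contain an ear. Thus $z=y^*$, as claimed.

Let $Y$ consist of $Z$ together with every $(\lfloor\delta R\rfloor+1)$th vertex along each of the added ears, starting from one end. Each ear contributes at most $2/\delta$ vertices, so $|Y|\le|Z|+2|Z|/\delta^2\le27\delta^{-7}$. Every vertex of $T$ is within distance $\delta R$ of $Y$. Choose $w(y)\in Y$ within distance $\delta R$ of $y^*$. The lemma follows from the claim and the triangle inequality.
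\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:additive}]
Take $Z$ from Lemma~\ref{lem:hitting} and $Y,w$ from Lemma~\ref{lem:landmarks}. Let $\hat\rho$ be $\rho_R$ rounded up to an integer multiple of $\delta R$; it takes at most $2/\delta$ values. Define
\[
\Phi(x,y)\eqdef\min\Big\{R,\ \hat\rho\big(x,w(x)\big)+\hat\rho\big(w(x),y\big),\ \hat\rho\big(x,w(y)\big)+\hat\rho\big(w(y),y\big)\Big\}.
\]
We always have $\rho_R\le\Phi\le R$. If $d_\G(x,y)>R$, or if $\gamma_{xy}$ meets $Z$, then also $\Phi(x,y)\le\rho_R(x,y)+4\delta R$. Hence, for $i\in\{0,1\}$,
\begin{equation}\label{eq:Phi}
\E_i\big|\Phi(x,y)^p-\rho_R(x,y)^p\big|\le(4p+6)\,\delta R^p.
\end{equation}

For $z,z'\in Y$ and values $r_1,\ldots,r_4$ of $\hat\rho$, consider the product set
\[
\big\{x:\ w(x)=z,\ \hat\rho(x,z)=r_1,\ \hat\rho(x,z')=r_2\big\}\times\big\{y:\ w(y)=z',\ \hat\rho(y,z)=r_3,\ \hat\rho(y,z')=r_4\big\}.
\]
These sets partition $V_\G\times V_\G$, and $\Phi$ is constant on each of them. Their number $k$ is at most $16|Y|^2\delta^{-4}\lesssim\delta^{-18}$. Denoting them by $Q_1,\ldots,Q_k$, we deduce from~\eqref{eq:EML} and Cauchy--Schwarz that
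\[
\big|\E_1\Phi^p-\E_0\Phi^p\big|\le R^p\sum_{h=1}^k\big|{\Pr}_1[Q_h]-{\Pr}_0[Q_h]\big|\le R^p\delta^{10}\sum_{h=1}^k\sqrt{{\Pr}_0[Q_h]}\le R^p\delta^{10}\sqrt k\lesssim\delta R^p.
\]
Together with~\eqref{eq:Phi}, this proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:mixing}}
Fix $f$, $g$ and $o$. Write $|x|=\rho(x,o)$ and $s^p=\E|x|^p+\E|y|^p$; we may assume that $s>0$. Define
\[
K(x,y)\eqdef\rho(x,y)^p-|x|^p-|y|^p.
\]
Then $\E_1\rho(x,y)^p-\E_0\rho(x,y)^p=\E_1K-\E_0K$, and $K(x,y)=0$ if $x=o$ or $y=o$.

\smallskip
(a) Put $\delta=q^{-1/20}$ and $r=s\delta^{-1/(2p)}$. Let $\bar x=x$ if $|x|\le r$ and $\bar x=o$ otherwise. Since $\rho(\bar x,\bar y)\le2r$, we have $\rho(\bar x,\bar y)=\rho_R(\bar x,\bar y)$ for $R=\min\{\tau,2r\}$. Lemma~\ref{lem:additive}, applied to $\bar f$ and $\bar g$, gives
\begin{equation}\label{eq:bulk}
\big|\E_1K(\bar x,\bar y)-\E_0K(\bar x,\bar y)\big|\lesssim_p\delta r^p=\delta^{1/2}s^p.
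\end{equation}

It remains to bound $K(x,y)-K(\bar x,\bar y)=K(x,y)\mathbf 1_{\{\max\{|x|,|y|\}>r\}}$. For every $\theta\in(0,1]$,
\begin{equation}\label{eq:K}
|K(x,y)|\lesssim_p\theta\big(|x|^p+|y|^p\big)+\theta^{-p/2}|x|^{p/2}|y|^{p/2}.
\end{equation}
Indeed, suppose that $|x|\le|y|$. If $|x|\le\theta|y|$, then $|\rho(x,y)-|y||\le\theta|y|$, and so $|K(x,y)|\lesssim_p\theta|y|^p$. Otherwise $|K(x,y)|\le2^p|y|^p\le2^p\theta^{-p/2}|x|^{p/2}|y|^{p/2}$.

By~\eqref{eq:EML}, for $i\in\{0,1\}$ we have
\[
\E_i\big[|x|^{p/2}|y|^{p/2}\mathbf 1_{\{|y|>r\}}\big]\le\E\big[|x|^{p/2}\big]\,\E\big[|y|^{p/2}\mathbf 1_{\{|y|>r\}}\big]+\delta^{10}s^p\le s^{p/2}\frac{s^p}{r^{p/2}}+\delta^{10}s^p\le2\delta^{1/4}s^p,
\]
and the same holds with the roles of $x$ and $y$ exchanged. Taking $\theta=\delta^{1/(4p)}$ in~\eqref{eq:K}, we obtain
\[
\E_i\big|K(x,y)-K(\bar x,\bar y)\big|\lesssim_p\big(\delta^{1/(4p)}+\delta^{1/8}\big)s^p.
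\]
With~\eqref{eq:bulk}, this yields $|\E_1K-\E_0K|\lesssim_p\delta^{1/(8p)}s^p=q^{-c}s^p$.

\smallskip
(b) Discrepancy is invariant under rescaling, so we may assume that the nonzero values of $\rho$ lie in $[1,N]$. Then $|K(z,y)|\le2N^p\mathbf 1_{\{y\ne o\}}$ and $\Pr[x\ne o]+\Pr[y\ne o]\le s^p$. Write $K(x,y)=\sum_{z\ne o}\mathbf 1_{\{x=z\}}K(z,y)$ and apply~\eqref{eq:EML} to each term:
\[
|\E_1K-\E_0K|\le\frac{2N^p}{\sqrt q}\sum_{z\ne o}\sqrt{\Pr[x=z]\Pr[y\ne o]}\le\frac{2N^{p+1/2}}{\sqrt q}\sqrt{\Pr[x\ne o]\Pr[y\ne o]}\le\frac{N^{p+1/2}}{\sqrt q}\,s^p.
\]
For $q\ge N^{4p+2}$ the right-hand side is at most $q^{-1/4}s^p$.\qed

\section{Random regular graphs are thin}\label{sec:random}

We use three classical facts, each for fixed $d\ge3$ and $N\to\infty$. Write $L=\log_{d-1}N$.
\begin{itemize}
\item With probability $1-o(1)$, a uniformly random labeled $d$-regular graph is connected and has diameter $(1+o(1))L$~\cite{BF}.
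\item In the configuration model, one attaches $d$ half-edges to each vertex and pairs the half-edges uniformly at random. The resulting multigraph is simple with probability bounded away from $0$, and conditionally on being simple it is uniform~\cite{Bol80}.
\item The number of isomorphism classes of $d$-regular graphs is $(1+o(1))/N!$ times the number of labeled ones~\cite{Bol82}.
\end{itemize}
By the third fact, a property of almost all labeled graphs is also a property of almost all isomorphism classes.

\begin{proof}[Proof of Proposition~\ref{prop:random}]
With probability $1-o(1)$ we have $2\le D\le(1+\beta/4)L$. In that case $(1+\beta)/D\ge(1+\beta/2)/L$, and $N^{\beta/50}D\le N^{\beta/40}$ for large $N$. Call a simple graph with $v$ vertices and $e$ edges \emph{bad} if
\[
e\le N^{\beta/40}\qquad\text{and}\qquad k\eqdef e-v>\frac{(1+\beta/2)e}L.
\]
It suffices to show that the configuration model contains a bad subgraph with probability $o(1)$.

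A minimal bad graph is connected, has minimum degree at least $2$, and has $k\ge1$. It is therefore a subdivision of a multigraph with $v_0\le2k$ vertices, all of degree at least $3$, and $v_0+k\le3k$ edges. Each of these edges is specified by its two ends and its length. So for given $e$ and $k$ there are at most $2k\cdot e^{9k}\le e^{10k}$ isomorphism types of minimal bad graphs.

Fix one of them. Its vertices can be placed in at most $N^v$ ways, and the half-edges at a vertex of degree $h$ can be chosen in at most $d(d-1)^{h-1}$ ways. The $e$ required pairs all occur with probability at most $(dN-2e)^{-e}$. For large $N$, the expected number of copies is thus at most
\[
\frac{N^vd^v(d-1)^{2e-v}}{(dN-2e)^e}=\Big(1-\frac{2e}{dN}\Big)^{-e}\frac{(d-1)^{e+k}}{(dN)^k}\le2N^{e/L-k}\le2N^{-2\beta k/5}.
\]
The last step uses $e/L<k/(1+\beta/2)$ and $\beta\le1/2$. Since $e^{10k}\le N^{\beta k/4}$, summing over the types, over $e$ and over $k$ bounds the probability of a bad subgraph by
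\[
2N^{\beta/40}\sum_{k=1}^\infty N^{-3\beta k/20}=o(1).\qedhere
\]
\end{proof}

\section{The dependence on \texorpdfstring{$\e$}{epsilon}}\label{sec:lower}

For completeness we include the lower bound quoted in the Introduction. It is a variant of the known fact that sparse graphs have cuts of atypical size (compare~\cite{Alo}), and we claim no novelty for it.

\begin{proposition}
For $n\ge4$, a $(1+\e)$-universal approximator for a two-point metric space has $m\gtrsim\min\{n^2,n/\e^2\}$ pairs.
\end{proposition}

\begin{proof}
For $i\ne j$ let $m_{ij}$ be the number of $\ell$ with $\{a_\ell,b_\ell\}=\{i,j\}$, and put $X_{ij}=\sigma m_{ij}/2-n^{-2}$. Put $X_{ii}=0$. The hypothesis implies that
\begin{equation}\label{eq:cuts}
\forall\,z\in\{-1,1\}^n,\qquad0\le\sum_{i,j}X_{ij}(1-z_iz_j)\le\e.
\end{equation}
Averaging over $z$ gives $0\le\sum_{i,j}X_{ij}\le\e$, and hence $|z^{\mathsf T}Xz|\le\e$. Since $X$ has zero diagonal, this bound extends to $z\in[-1,1]^n$. By polarization, $\|Xz\|_1\le2\e$ for all sign vectors $z$. Khintchine's inequality now shows that the rows $X_i$ of $X$ satisfy $\sum_i\|X_i\|_2\lesssim\e$.

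Suppose that $m\le n^2/16$. Let $k_i$ be the number of $j$ with $m_{ij}>0$. At least $n/2$ indices $i$ have $k_i\le4m/n\le n/4$. Taking $z$ in~\eqref{eq:cuts} to be negative only at $i$ gives $\sum_jX_{ij}\ge0$. For these indices, therefore,
\[
\sqrt{k_i}\,\|X_i\|_2\ge\sum_{j:\,m_{ij}>0}X_{ij}\ge\frac{n-1-k_i}{n^2}\ge\frac1{2n}.
\]
It follows that $\e\gtrsim\sum_i\|X_i\|_2\gtrsim\sqrt{n/m}$.
\end{proof}

\end{document}
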